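\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{question}[lem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\E}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SW}{SW}

\begin{document}

\title[Prescribing the symmetries of exotic surfaces]
{Prescribing the smooth symmetries of exotic surfaces in 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $g\geq1$ we construct a smoothly flexible genus-$g$ surface $F$
in a closed simply connected $4$--manifold such that every recursively
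enumerable subgroup of the mapping class group is the smooth extendable
group of a surface topologically isotopic to $F$. No other subgroup occurs
for any surface in any closed $4$--manifold. In particular, in every
positive genus there are topologically flexible, smoothly rigid surfaces,
and infinite sequences of exotic surfaces with strictly nested extendable
groups. This answers two questions of Baykur and Sunukjian. The proof
combines symplectic sums, Seiberg--Witten invariants of finite branched
covers, and Higman's embedding theorem.
\end{abstract}

\maketitle

\section{Introduction}

Changing the smooth knot type of a surface within its topological isotopy
class can destroy some of its ambient symmetries. We determine which groups
of symmetries can be left.

Let $\Sigma$ be a closed oriented surface of genus $g\geq1$, and let $F$ be
a smooth embedding of $\Sigma$ in a closed connected oriented $4$--manifold
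$X$. The mapping classes induced by orientation-preserving diffeomorphisms,
respectively homeomorphisms, of the pair $(X,F)$ form the \emph{extendable
groups}
\[
 \E^\infty(X,F)\subseteq\E^0(X,F)\subseteq\Mod(\Sigma).
\]
In either category, $F$ is \emph{flexible} if its group is $\Mod(\Sigma)$
and \emph{rigid} if its group is trivial. Our surfaces are parametrized, so
topologically isotopic surfaces have the same group $\E^0$. All maps of
$4$--manifolds preserve orientation.

Extendable groups were computed for unknotted surfaces in $S^4$ by
Montesinos and Hirose \cite{Mo,Hi}. Flexible surfaces were constructed by
Hirose and Yasuhara \cite{HY} and, in the topological category, by
Pyronneau and by Lehman and Lewis \cite{Py,LL}. The question of which
subgroups occur is Problem~4.39 of the K3 list; see \cite{LL,Niu}.

The closest earlier work is that of Baykur and Sunukjian \cite{BS}. By rim
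surgery they obtain topologically flexible surfaces whose smoothly
extendable classes act on $H_1(\Sigma)$ by $\pm I$. They also obtain
sequences of $2g+1$ such topologically flexible surfaces with strictly
decreasing upper bounds for the homological image of $\E^\infty$. Their
obstruction detects neither $-I$ nor the Torelli group. They ask whether a
topologically flexible surface in a simply connected $4$--manifold can be
smoothly rigid, and whether the groups $\E^\infty$ themselves can form a
strictly decreasing, possibly infinite, sequence \cite[Section~5]{BS}.
Niu \cite{Niu} has since found rigid surfaces of each genus $g\geq3$ in
every closed simply connected $4$--manifold. Those surfaces are also
topologically rigid, as is the hyperbolic example of \cite{BS}.

A subgroup of $\Mod(\Sigma)$ is \emph{recursively enumerable} if some
algorithm lists a generating set for it, as words in a fixed finite set of
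generators. Examples are all finitely generated subgroups and all subgroups
with decidable membership, such as the Torelli group.

\begin{main}[Prescribed symmetries]\label{thm:a}
For every $g\geq1$ there are a closed simply connected oriented smooth
$4$--manifold $X_g$ and a smoothly flexible genus-$g$ surface
$F\subset X_g$ such that, for a subgroup $H\leq\Mod(\Sigma)$, the following
are equivalent:
\begin{enumerate}
\item $H$ is recursively enumerable;
\item $H=\E^\infty(X_g,F')$ for a smooth surface $F'$ topologically
isotopic to $F$;
\item $H=\E^\infty(X',F')$ for some smooth surface in some closed oriented
$4$--manifold.
\end{enumerate}
For each such $H$, there are infinitely many pairwise nondiffeomorphic
pairs $(X_g,F')$ as in \textup{(2)}.
\end{main}

Thus a single topological isotopy class realizes every possible smooth
extendable group. All surfaces in this class are topologically flexible,
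and both questions above have affirmative answers.

\begin{main}[Rigidity and nesting]\label{thm:b}
For every $g\geq1$, the topological isotopy class of $F\subset X_g$
contains:
\begin{enumerate}
\item infinitely many inequivalent smoothly rigid surfaces;
\item surfaces $F_0=F,F_1,F_2,\ldots$ with
\[
 \Mod(\Sigma)=\E^\infty(X_g,F_0)\supsetneq\E^\infty(X_g,F_1)
 \supsetneq\E^\infty(X_g,F_2)\supsetneq\cdots;
\]
\item a surface for which no algorithm decides whether a given mapping
class extends smoothly.
\end{enumerate}
\end{main}

Theorem~\ref{thm:a} also realizes the full preimage in $\Mod(\Sigma)$ of
each upper bound in \cite[Theorem~B]{BS}. Unlike the rim-surgered surfaces
of \cite[Theorem~A]{BS}, ours have complements with large fundamental
group; see Section~\ref{sec:final}.

In Section~\ref{sec:flexible} we build $F$ as the branch locus of an
involution on a symplectic $4$--manifold. Its fundamental group is
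prescribed, and suitable automorphisms of that group are induced by
diffeomorphisms. This refines Gompf's construction \cite{Go}. In
Section~\ref{sec:breaking} we perform knot surgery on tori carrying chosen
group elements, and recover the orders of these elements in every finite
quotient from Seiberg--Witten invariants of covers. Knotting a branch locus
by equivariant surgery goes back to Finashin, Kreck and Viro
\cite{FKV,Fi}. Newton polytopes are used in \cite{BS}, and Friedl and
Vidussi \cite{FV} apply Taubes' constraints in all finite covers.
Section~\ref{sec:group} constructs the group and completes the proofs. As
in \cite{Niu}, automorphisms are controlled through centralizers and
Bass--Serre theory.

\section{Flexible branch surfaces}\label{sec:flexible}

Fix a disk $D\subset\Sigma$ containing the base point, and put
$\pi=\pi_1(\Sigma)$. Let $\Aut^+(\pi)$ be the group of automorphisms
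induced by diffeomorphisms fixing $D$ pointwise. It is finitely generated,
and its quotient by the inner automorphisms is $\Mod(\Sigma)$ \cite{FM}.
We write $[\phi]$ for the mapping class of $\phi$. Set
\[
 A=(\pi^{(1)}\times\pi^{(2)})\rtimes\gen\mu ,
\]
where $\mu$ has order two and exchanges the two copies of $\pi$. An element
$\phi\in\Aut^+(\pi)$ acts on $A$ by $\phi$ on each copy, fixing $\mu$.

Call a finitely presented group $G\supset A$ \emph{admissible} if $\mu$
normally generates $G$ and there is a homomorphism $\sgn\colon G\to\Z/2$
with $\sgn(\mu)=1$ whose kernel $G^+$ contains
$\pi^{(1)}\times\pi^{(2)}$. Then $\sgn$ is the abelianization, so every
automorphism of $G$ preserves it.

\subsection{Imposing relations symmetrically}

We use Gompf's symplectic sum \cite{Go} in the following form. After
rescaling, two closed symplectic $4$--manifolds can be summed along
connected symplectic surfaces of equal genus and opposite squares. Any
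orientation-preserving identification of the surfaces, covered by any
fiber-orientation-reversing identification of the normal bundles, may be
used. Symplectic surfaces meeting them transversely and positively at
corresponding points join to form symplectic surfaces, and their squares
add. If the meridian of $C$ is nullhomotopic in $Z\setminus C$, then van
Kampen's theorem shows that $\pi_1(Y\#_CZ)$ is the pushout of $\pi_1(Y)$
and $\pi_1(Z)$ over $\pi_1(C)$.

\begin{lem}\label{lem:nielsen}
Let $g_1,\ldots,g_d$ generate a group $\Lambda$. Let $W$ be a handlebody of
genus $2d$, based in a boundary disk, and let $e\colon\pi_1(W)\to\Lambda$
send a basis to $(g_1,\ldots,g_d,1,\ldots,1)$. For every
$\beta\in\Aut(\Lambda)$ there is a diffeomorphism $\eta$ of $W$, fixing the
disk pointwise, with $e\eta_*=\beta e$.
\end{lem}

\begin{proof}
With $\mathbf g=(g_1,\ldots,g_d)$, Nielsen moves give
\[
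 (\mathbf g,\mathbf 1)\to(\mathbf g,\beta\mathbf g)\to
 (\mathbf 1,\beta\mathbf g)\to(\beta\mathbf g,\mathbf 1).
\]
Each move is induced by sliding, flipping or exchanging handles away from
the disk.
\end{proof}

The next lemma is a relative form of the fiber-pushing argument in
\cite[Section~3.1]{BS}, where it is credited to Banerjee and Salter.

\begin{lem}\label{lem:killer}
Let $B$ be a closed oriented surface of genus $h\geq2$, and let $b\in B$.
There is a closed symplectic $4$--manifold $N$ containing $B$ as a
square-zero symplectic surface, and a symplectic sphere $E$ of square $-2$
meeting $B$ once, positively, at $b$, such that $N\setminus(B\cup E)$ is
simply connected. Every diffeomorphism $\eta$ of $B$ which is the identity
near $b$ extends to a diffeomorphism of $N$ equal to $\eta\times\id$ near
$B$ and to the identity near $E$.
\end{lem}

\begin{proof}
On $B$ minus a disk about $b$, the chain relation writes the boundary twist
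as $(t_1\cdots t_{2h})^{4h+2}$. Multiply this word by a conjugate which
contains the remaining Humphries generator. We obtain a positive
factorization of the square of the boundary twist whose factors generate
the mapping class group of the bordered surface \cite{FM}. Let
$N\to S^2$ be the resulting Lefschetz fibration, with fiber $B$ and section
$E$. Both can be taken symplectic \cite[Theorem~10.2.18]{GS}. The vanishing
cycles normally generate $\pi_1(B\setminus b)$, so $N\setminus(B\cup E)$ is
simply connected.

Take a disk $\mathbb D\subset S^2$ containing the critical values and the
image of $B$. Choose a parallel transport which is trivial in a product
neighborhood of $E$ over $\mathbb D$. Translate a small disk about the image
of $B$ around a loop of regular values in $\mathbb D$, and lift this
isotopy to $N$. Near $B$, the resulting diffeomorphism is the monodromy
times the identity. Near $E$, it is the identity times a diffeomorphism of
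$\mathbb D$. The small disk was never rotated, so the latter is isotopic to
the identity relative to that disk and $\partial\mathbb D$. We can
therefore undo it in a smaller neighborhood of $E$. The monodromy is
surjective, and an isotopy near $B$ gives the prescribed representative
$\eta$.
\end{proof}

\begin{prop}\label{prop:relations}
For $i=1,2$, let $C_i$ be a closed oriented surface based in a disk $D_i$,
and let $f_i\colon\pi_1(C_i)\to\Pi$ be a surjection onto a finitely
presented group. Form $C=C_1\#C_2$ inside the disks. There is a closed
symplectic $4$--manifold $Z_\Pi$ containing $C$ as a symplectic surface of
square $-4$, with normal bundle trivialized outside the disks, such that:
\begin{enumerate}
\item $\pi_1(Z_\Pi)=\Pi$, the inclusion of $C$ induces $f_1$ and $f_2$, and
the meridian of $C$ is nullhomotopic in $Z_\Pi\setminus C$;
\item if diffeomorphisms $\psi_i$ of $C_i$ fix $D_i$ pointwise and
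$f_i\psi_{i*}=\alpha f_i$ for one $\alpha\in\Aut(\Pi)$, then some
diffeomorphism of $Z_\Pi$ equals $(\psi_1\#\psi_2)\times\id$ near $C$.
\end{enumerate}
\end{prop}

\begin{proof}
Remove from $C_i$ a small disk in $D_i$, centered at a point $p_i$ and
missing the base point. Let $U_i$ be the unit tangent bundle of what
remains. It is aspherical, and $\pi_1(U_i)$ surjects onto $\Pi$. Consider
the fiber product
\[
 \Lambda=\pi_1(U_1)\times_\Pi\pi_1(U_2).
\]
As in Mihailova's construction \cite{Mi}, $\Lambda$ is finitely generated.
Indeed, it is generated by lifts of generators of $\pi_1(U_2)$ together
with the pairs $(1,r)$, where $r$ runs over a finite normal generating set
of the kernel of $\pi_1(U_2)\to\Pi$.

Choose $W$ and $e$ for $\Lambda$ as in Lemma~\ref{lem:nielsen}, and put
$B=\partial W$, with base point $b$. Realize $\pi_1(B)\to\Lambda$ by a map
$u=(u_1,u_2)\colon B\to U_1\times U_2$ which is constant near $b$. Each
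$u_i$ determines a graph in $C_i\times B$ with a normal framing. These
graphs are symplectic for product forms giving $B$ large area. Sum
$C_1\times B$ and $C_2\times B$ along the framed graphs. Then sum with a
copy of the manifold $N$ of Lemma~\ref{lem:killer} along each
$p_i\times B$. This defines $Z_\Pi$. The two fibers $C_i\times b$ and the
two spheres $E$ join to form $C$.

The copies of $N$ kill the groups $\pi_1(p_i\times B)$, and they contain a
nullhomotopy of the meridian of $C$. The group $\Lambda$ contains the
element which rotates the first framing once and is trivial in the second
factor. Comparing the two framed push-offs of a loop representing this
element shows that the meridian of the graphs is trivial in $\pi_1(Z_\Pi)$.
Hence $\pi_1(Z_\Pi)$ is the quotient of $\pi_1(C_1)*\pi_1(C_2)$ which
identifies any two elements of the two factors having the same image in
$\Pi$. This quotient is $\Pi$, proving (1).

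In (2), the derivatives of $\psi_1,\psi_2$ induce an automorphism of
$\Lambda$. Lemma~\ref{lem:nielsen} and asphericity give a diffeomorphism
$\eta$ of $B$ such that $(d\psi_1\times d\psi_2)\circ u\circ\eta^{-1}$ is
homotopic to $u$ relative to a disk about $b$. Thus $\psi_i\times\eta$
takes the framed graph to a homotopic framed graph. Move it back by a
fiberwise isotopy which is trivial near $C_i\times b$ and near
$p_i\times B$. The corrected map equals $\id\times\eta$ in the framed
neighborhood of the graph and near $p_i\times B$. It equals
$\psi_i\times\id$ near $C_i\times b$. The two maps therefore glue, and they
extend over both copies of $N$ by Lemma~\ref{lem:killer}.
\end{proof}

\subsection{The double cover}

Write $\mathbb S=(S^2\times S^2)\#\CPb$. This is also the blow-up of the
nontrivial $S^2$--bundle over $S^2$.

\begin{prop}\label{prop:cover}
Let $G$ be admissible and let $m\geq1$. There is a closed symplectic
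$4$--manifold $\widehat X$ with $b^+>1$, and a smooth involution $\sigma$ of
$\widehat X$ with fixed set $F\cong\Sigma$, such that:
\begin{enumerate}
\item $\pi_1(\widehat X)\rtimes\gen\sigma\cong G$, where $\sigma$
corresponds to $\mu$ and $x\in\pi_1(F)$ maps to $x^{(1)}x^{(2)}$. In
particular, $X=\widehat X/\sigma$ is simply connected.
\end{enumerate}
Moreover, for every $w_1,\ldots,w_m\in G^+$ there are disjoint framed tori
$T_j=\lambda_j\times S^1_s$ in $X\setminus F$ such that:
\begin{enumerate}
\setcounter{enumi}{1}
\item $\lambda_j$ represents $w_j$ up to conjugacy, the push-off of
$S^1_s$ is nullhomotopic in $X\setminus(F\cup\bigcup_iT_i)$, and $T_j$ has
a geometrically dual torus in $X\setminus F$ whose fundamental group maps
trivially to $G$;
\item if $\alpha\in\Aut(G)$ restricts to $\phi\in\Aut^+(\pi)$ on $A$ and
fixes every $w_j$, then $[\phi]$ extends to a diffeomorphism of $X$ which
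is the identity near the tori;
\item $X$ has a smooth connected summand $\mathbb S$, and the exterior of
$F$ has a topological connected summand $\mathbb S$, each disjoint from the
tori.
\end{enumerate}
\end{prop}

The pair $(X,F)$ does not depend on the elements $w_j$.

\begin{proof}
\emph{Step 1: the involution.}
Let $\sigma$ exchange the factors of $\Sigma\times\overline\Sigma$. It
reverses the product symplectic form. In complex coordinates on
$D\times\overline D$ it is $(x,y)\mapsto(\bar y,\bar x)$. Smooth the node of
$(\Sigma\times0)\cup(0\times\overline\Sigma)$ equivariantly, with local
model $xy=\varepsilon>0$. The result is a symplectic surface $C_0$ of square
$2$, on which $\sigma$ is a reflection in a separating circle $c$. Blow up
two points $p,\sigma p\in C_0\setminus c$ in the local model. Now
$C_0^2=0$.

The normal bundle of $C_0$ has a trivialization which is the product one
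outside $D\times\overline D$ and in which $\sigma$ acts by conjugation. To
see this, use along $c$ the normal vector tangent to the diagonal. The
obstructions to extending over the two remaining annuli are equal by
symmetry, and their sum is $C_0^2=0$.

Let $B$ be a genus-two surface with a reflection, also called $\sigma$, in
a separating circle, and let $b_0$ lie on that circle. Sum equivariantly
with $C_0\times B$ along $C_0\times b_0$, and call the result $Y_1$. Then
\[
 \pi_1(Y_1)=\pi^{(1)}\times\pi^{(2)}\times\pi_1(B).
\]
The fixed set $F$ is the diagonal, with an annulus about $c$ replaced by
the annulus $c\times(\text{arc})$. Thus $F\cong\Sigma$, and $x\in\pi_1(F)$
maps to $x^{(1)}x^{(2)}$.

The exceptional sphere over $p$ joins $p\times B$ to form a symplectic
surface $S$ of genus two and square $-1$, disjoint from $\sigma S$. Fix
$b\in B$ with $b\neq\sigma b$. The surfaces $C_0\times b$ and
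$C_0\times\sigma b$ each meet $S$ and $\sigma S$ once. For use in Step~6,
fix a nonseparating simple closed curve $\beta'$ in the interior of one
half of $B$, missing $b$ and $\sigma b$.

\smallskip
\emph{Step 2: generators.}
Let $g_1,\ldots,g_d$ generate $G^+$. Form a closed surface
$\Omega=\Omega_0\cup\Omega_1$ as follows. The piece $\Omega_0$ has genus
four and one boundary circle, with standard dual pairs of curves
$c_i,c_i'$ for $1\leq i\leq4$. The piece $\Omega_1$ is the boundary of a
handlebody of genus $2d+m$, minus a disk. Define a surjection
$h\colon\pi_1(\Omega)\to G^+$ by killing $\pi_1(\Omega_0)$ and sending a
basis of the handlebody group to $(g_1,\ldots,g_d,1,\ldots,1)$.

Choose distinct $s_0,s_1\in S^1_s$ and distinct $t_0,t_1,t_2\in S^1_t$. Let
$\chi\colon\Omega\to S^1_s$ equal $s_1$ outside an annulus about $c_2'$ and
wind once monotonically across it. In $\Omega\times S^1_s\times S^1_t$
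consider the square-zero surfaces
\begin{align*}
 Q_1&=\{(c_1(s),s,t)\},& Q_2&=c_1'\times S^1_s\times t_0,\\
 P_1'&=\{(z,\chi(z),t_1)\},& Q_3&=c_2\times s_0\times S^1_t,\\
 P_2&=\Omega\times s_1\times t_2,& Q_4&=c_3\times S^1_s\times t_0,\\
 &&Q_5&=c_4\times s_0\times S^1_t.
\end{align*}
The torus $Q_1$ meets each of $Q_2,P_1',P_2$ once, and $Q_3$ meets $P_1'$
once. There are no other intersections. The surfaces in the left column are
symplectic. Those in the right column are Lagrangian and homologically
independent. A small perturbation of the form makes all of them symplectic,
with positive intersections.

Smooth $Q_1\cup Q_2$ and blow up a generic point on it, obtaining a
genus-two surface $S'$ of square $1$. Smooth the union of $P_1'$ with two
parallel copies of $Q_3$, obtaining a surface $P_1$ of square $4$. Sum with
copies of $E(2)$, gluing regular fibers to $Q_4$ and $Q_5$. Finally, blow
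up one more generic point over $\Omega_0$. Call the result $Z$. The sums
kill $c_3$, $c_4$ and both circle factors. So $\pi_1(P_1)$ and $\pi_1(P_2)$
each surject onto $\pi_1(Z)$, and $h$ descends to $\pi_1(Z)$ and kills
$\pi_1(S')$.

Sum $Y_1$ with $Z$ along $S$ and $S'$. Choose the identification to send
$(p,b)$ to $P_1\cap S'$, to send $(p,\sigma b)$ to $P_2\cap S'$, and to
send $p\times\beta'$ to a $t$--circle of $Q_1$. Make the conjugate sum
along $\sigma S$, using a second copy of $Z$ with the opposite symplectic
form. The result $Y_2$ is symplectic, and $\sigma$ extends by exchanging
the two copies. The surface $C_0\times b$ joins $P_1$ in the first copy and
$P_2$ in the second to form a symplectic surface
\[
 C=C_1\#C_2,\qquad C_1=C_0\#P_1,\qquad C_2=\sigma P_2.
\]
It has square $4$ and is disjoint from $\sigma C$.

\smallskip
\emph{Step 3: relations.}
The group $\pi_1(Y_2)$ is the pushout of $\pi_1(Y_1)$ and two copies of
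$\pi_1(Z)$ over $\pi_1(B)$. It is therefore generated by
$\pi^{(1)}\times\pi^{(2)}$ and those two copies, and $\pi_1(C)$ surjects
onto it. Define $f\colon\pi_1(Y_2)\to G^+$ to be the inclusion on
$\pi^{(1)}\times\pi^{(2)}$, trivial on $\pi_1(B)$, and $h$ and $\mu h\mu$
on the two copies of $\pi_1(Z)$. Then $f\sigma_*=\mu f\mu$. The circle
separating $C_1$ from $C_2$ is a meridian of $\sigma S$ and is
nullhomotopic. Thus $f$ induces surjections
$f_i\colon\pi_1(C_i)\to G^+$.

Apply Proposition~\ref{prop:relations} with $\Pi=G^+$. Sum $Y_2$ with
$Z_\Pi$ along $C$, and make the conjugate sum along $\sigma C$. This
defines $(\widehat X,\sigma)$. The surface $C$ contains two copies of
$\Sigma\setminus D$ and two copies of $\Omega_1$. We take the disks $D_i$
outside these four pieces, and choose the gluing to match the product
normal framings over them. This is possible because their complement in $C$
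is connected and the Euler numbers cancel.

Since $\pi_1(C)\to\pi_1(Y_2)$ is onto, the two sums divide $\pi_1(Y_2)$ by
$\ker f$ and by $\sigma_*\ker f=\ker f$. Hence
$\pi_1(\widehat X)\rtimes\gen\sigma=G$. The fixed set is connected, so
$\pi_1(X)$ is the quotient of $G$ by the normal closure of $\mu$. This
proves (1).

\smallskip
\emph{Step 4: the tori.}
By Nielsen moves, the handlebody group in Step~2 has a basis mapping to
$(g_1,\ldots,g_d,1,\ldots,1,w_1,\ldots,w_m)$. Accordingly, the handlebody
is a boundary sum of a handlebody $W$ as in Lemma~\ref{lem:nielsen} and $m$
solid tori, whose longitudes $\lambda_j\subset\Omega_1$ map to $w_j$. Let
$\lambda_j'$ be their meridians. The tori
\[
 T_j=\lambda_j\times S^1_s\times t_0
 \quad\text{and their duals}\quad
 \lambda_j'\times s_0\times S^1_t
\]
miss all the surfaces used in the sums, so they lie in $X\setminus F$.

Both circle factors are nullhomotopic in $Z\setminus\bigcup_jT_j$. A
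nullhomotopy may meet $S'$, $P_1$ or $P_2$. However, the meridian of $S'$
bounds a disk in its exceptional sphere, and the meridians of $P_1$ and
$P_2$ are nullhomotopic in $Z_\Pi\setminus C$. Hence:
\begin{itemize}
\item[$(*)$] push-offs of $s$--circles and $t$--circles are nullhomotopic in
the part of $X\setminus\bigcup_jT_j$ coming from $Z$ and $Z_\Pi$.
\end{itemize}
This proves (2).

\smallskip
\emph{Step 5: symmetries.}
Let $\alpha$ be as in (3), and represent $\phi$ by a diffeomorphism fixing
$D$. Apply Lemma~\ref{lem:nielsen} to $W$ and extend by the identity over
the solid tori. Since $\alpha$ fixes each $w_j$, we obtain a diffeomorphism
$\psi$ of $\Omega$ with $h\psi_*=\alpha h$. It is the identity on
$\Omega_0$ and near every $\lambda_j$.

Use $\phi\times\phi$ on $\Sigma\times\overline\Sigma$, its restriction to
$C_0$ times the identity on $C_0\times B$, and $\psi\times\id$ on both
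copies of $Z$. These maps are the identity near all blow-up points and near
$S$, $\sigma S$, $S'$, $Q_4$ and $Q_5$. They glue to a diffeomorphism of
$Y_2$ commuting with $\sigma$. Near $C$ it is a product over the four pieces
of Step~3 and the identity elsewhere. The homomorphism $f$ is trivial on
the complement of those pieces, and $\alpha(\mu)=\mu$. So the restrictions
to $C_1$ and $C_2$ both induce $\alpha|_{G^+}$.
Proposition~\ref{prop:relations}(2) now extends the map equivariantly over
$\widehat X$. After an equivariant isotopy making it linear on a tubular
neighborhood of $F$, it descends to the diffeomorphism required in (3).

\smallskip
\emph{Step 6: summands.}
Each copy of $E(2)$ contains a nucleus disjoint from the fiber used in the
sum \cite{GM}. This is a simply connected manifold with homology sphere
boundary and hyperbolic intersection form. It has a topological summand
$S^2\times S^2$, by the classification of simply connected $4$--manifolds
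with such boundary \cite{FQ,Bo}. Together with the last blow-up in Step~2,
this gives the topological summand in (4). The nuclei also show that
$b^\pm(X)\geq2$ and $b^+(\widehat X)>1$.

For the smooth summand, let $\delta\subset C_0$ be the double of a
nonseparating arc in one half of $C_0$, missing $p$ and $\sigma p$. Let
$\beta\subset B$ be the double of an arc meeting $\beta'$ once and missing
$b_0$, $b$ and $\sigma b$. The torus $\delta\times\beta$ survives in
$\widehat X$, and $\sigma$ acts on it with four fixed points. Its quotient
is an embedded sphere $S_0\subset X$. Moving $\delta$ to a disjoint
parallel double shows that $S_0^2=0$.

Choose a curve $\delta'$ in the interior of the half of $C_0$ containing
$p$, meeting $\delta$ once and missing $p$. The image of
$\delta'\times\beta'$ meets $S_0$ once, so the meridian of $S_0$ is the
commutator of $\delta'$ and $\beta'$. Slide $\beta'$ along a path in
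$C_0\setminus\delta$ towards $p$. It becomes a push-off of a $t$--circle of
$Q_1$. By $(*)$, the meridian of $S_0$ is nullhomotopic in
$X\setminus(S_0\cup\bigcup_jT_j)$. Thus an immersed sphere meets $S_0$ once
and misses the tori. Tubing its double points into parallel copies of $S_0$
makes it embedded. A neighborhood of the two spheres is a punctured
$S^2$--bundle over $S^2$. We can do all this before the last blow-up in
Step~2, which then supplies the summand $\CPb$.
\end{proof}

\section{Breaking symmetries in finite covers}\label{sec:breaking}

Fix $G$, $(X,F)$, $w_j$ and $T_j$ as in Proposition~\ref{prop:cover}.
Choose distinct primes $p_1,\ldots,p_m$. Let $K_j$ be a twist knot with
Alexander polynomial
\[
 \Delta_{K_j}(t)=p_jt-(2p_j-1)+p_jt^{-1}.
\]
Form $X_K$ by knot surgery \cite{FS} on all the $T_j$. That is, replace
$\lambda_j\times(S^1_s\times D^2)$ by $\lambda_j$ times the exterior of
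$K_j$, matching the meridian with $S^1_s$ and the longitude with
$\partial D^2$. Let $\widehat X_K$ be the double cover of $X_K$ branched
along $F$. By Proposition~\ref{prop:cover}(2), the meridians of the knots,
and hence the whole knot groups, die in $\pi_1(X_K\setminus F)$. So
Proposition~\ref{prop:cover}(1) also holds for $\widehat X_K$.

\subsection{The topological isotopy}

\begin{lem}\label{lem:isotopy}
There is a smooth surface $F_K\subset X$, topologically isotopic to $F$,
such that $(X,F_K)$ is diffeomorphic to $(X_K,F)$. Both identifications
respect the parametrizations.
\end{lem}

\begin{proof}
We use the round handle argument of \cite{BSround,Ba}. Let $M$ be a smooth
or topological $4$--manifold containing the framed tori, in which the
$s$--circles are nullhomotopic away from the tori. We claim that
\begin{equation}\label{eq:stable}
 M_K\#\mathbb S\cong M\#\mathbb S
 \quad\text{relative to the boundary.}
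\end{equation}
It suffices to treat one torus at a time. A twist knot is unknotted by
$\pm1$ surgery on a crossing circle, which preserves its meridian and
longitude. The product of $\lambda_j$ with the trace of this surgery
consists of a $5$--dimensional $2$--handle and a $3$--handle. Its middle
level shows that surgery on a circle in $M_K$ and surgery on a circle in
$M$ give the same manifold. Each circle lies in a knot exterior whose group
dies, so it is nullhomotopic and hence isotopic to a trivial circle (see
\cite{FQ} for the topological case). Each surgery therefore adds an
$S^2$--bundle over $S^2$ as a summand. Blowing up gives \eqref{eq:stable}.

Apply \eqref{eq:stable} to the two manifolds complementary to the summands
in Proposition~\ref{prop:cover}(4). We obtain a diffeomorphism
$\Psi\colon X\to X_K$ and a homeomorphism $\Psi'\colon X_K\to X$ which is
the identity near $F$. The manifold $X$ is the sum of $S^2\times S^2$ and a
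simply connected manifold with indefinite form. By Wall's theorem
\cite{Wall}, every automorphism of its intersection form is induced by a
diffeomorphism. We may thus assume that $\Psi'\Psi$ acts trivially on
$H_2(X)$. A homeomorphism of a closed simply connected $4$--manifold with
this property is isotopic to the identity \cite{Pe,Qu,GGHKP}. Take
$F_K=\Psi^{-1}(F)$.
\end{proof}

\subsection{Vertex coefficients}

For a closed oriented $4$--manifold $Y$ with $b^+>1$, let
\[
 \SW_Y=\sum_{\mathfrak s}\SW(\mathfrak s)\,e^{c_1(\mathfrak s)}
 \in\Z[H^2(Y;\Z)/\mathrm{torsion}].
\]
If $\SW_Y\neq0$, let $v(Y)$ be the greatest common divisor of the
coefficients at the vertices of its Newton polytope. This is a
diffeomorphism invariant. We need two results.

First, suppose that $(Y,\omega)$ is symplectic. Then the canonical
$\mathrm{Spin}^c$ structure has invariant $\pm1$. Among structures with
nonzero invariant, it and its conjugate are the only ones attaining the
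respective extreme values of $c_1\cdot[\omega]$ \cite{T1,T2}. Hence
$v(Y)=1$.

Second, suppose that $T\subset Y$ is a square-zero torus whose real
homology class is nonzero. Then knot surgery along $T$ with a knot $K$
multiplies $\SW_Y$ by $\pm\Delta_K(e^{2[T]})$. This is the formula of
Fintushel and Stern \cite{FS}. In this form, with no assumption on
$\pi_1(Y)$, it follows from Taubes' gluing theorem along essential
$3$--tori \cite{T3} and the Meng--Taubes theorem \cite{MT}.

Each vertex of the Newton polytope of a product is uniquely a sum of
vertices of the factors, and its coefficient is the product of theirs.
Every vertex of either factor occurs in this way. Both extreme coefficients
of $\Delta_{K_j}$ equal $p_j$, so such a surgery with $K_j$ multiplies
$v(Y)$ by $p_j$.

\begin{prop}\label{prop:bounds}
The surface $F_K$ has the following properties.
\begin{enumerate}
\item If $\alpha\in\Aut(G)$ restricts to $\phi$ on $A$ and fixes every
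$w_j$, then $[\phi]\in\E^\infty(X,F_K)$.
\item If $[\phi]\in\E^\infty(X,F_K)$, then there is $\alpha\in\Aut(G)$ with
\begin{equation}\label{eq:peripheral}
 \alpha(\mu)=\mu,\qquad
 \alpha(x^{(1)}x^{(2)})=\phi(x)^{(1)}\phi(x)^{(2)}\quad(x\in\pi),
\end{equation}
such that, for every $j$,
\begin{equation}\label{eq:finite}
 \text{every finite quotient of $G$ which kills $w_j$ kills $\alpha(w_j)$.}
\end{equation}
\item Different sets of primes give nondiffeomorphic pairs $(X,F_K)$.
\end{enumerate}
\end{prop}

\begin{proof}
We work with $(X_K,F)$. The diffeomorphisms of
Proposition~\ref{prop:cover}(3) are the identity near the tori, so they
persist after the surgeries. This proves (1).

Let $N\subset G^+$ be a finite-index normal subgroup of $G$. Denote the
corresponding covers of $\widehat X$ and $\widehat X_K$ by $\widehat X^N$
and $\widehat X_K^N$. The first is symplectic with $b^+>1$. If $o_N(w)$ is
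the order of $w$ in $G/N$, then $T_j$ has $[G:N]/o_N(w_j)$ lifts to
$\widehat X^N$. Each lift meets a lift of the dual torus exactly once, so
it is nonzero in real homology. Since the knot groups map trivially to $G$,
the manifold $\widehat X_K^N$ is obtained by knot surgery with $K_j$ on
each lift of $T_j$. Therefore
\begin{equation}\label{eq:v}
 v(\widehat X_K^N)=\prod_{j=1}^m p_j^{\,[G:N]/o_N(w_j)}.
\end{equation}
The case $N=G^+$ is the double branched cover, which proves (3).

Now let a diffeomorphism of $X_K$ extend $[\phi]$. After an isotopy, it
fixes the base point, induces $\phi$ on $\pi_1(F)$, and is linear near $F$.
It lifts to a diffeomorphism of $\widehat X_K$ commuting with $\sigma$. The
lift induces an automorphism $\alpha$ satisfying \eqref{eq:peripheral}, and
it identifies the covers corresponding to $\alpha^{-1}(N)$ and $N$. By
\eqref{eq:v} and unique factorization,
\[
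 o_N(w_j)=o_{\alpha^{-1}(N)}(w_j)=o_N(\alpha(w_j)).
\]
Given a finite quotient of $G$, take $N$ to be the intersection of its
kernel with $G^+$. This gives \eqref{eq:finite}.
\end{proof}

\section{Realizing all extendable groups}\label{sec:group}

We now construct one admissible group for which the two bounds in
Proposition~\ref{prop:bounds} can be made to equal any recursively
enumerable subgroup. We use standard facts on amalgams and their trees
\cite{Se,LS}.

\subsection{A universal group}

Choose a finitely generated free group $\mathbb F$ and a surjection
$\theta\colon\mathbb F\to\Aut^+(\pi)$. Enumerate all algorithms which list
elements of $\mathbb F$. For $n\geq0$, let $\widetilde H_n\leq\mathbb F$ be
generated by the output of the $n$th algorithm, and let $H_n$ be its image
in $\Mod(\Sigma)$. Every recursively enumerable subgroup is some $H_n$. Put
\[
 \Gamma=\gen u*(\mathbb F\times\gen a),\qquad
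 a_n=u^nau^{-n},\qquad
 \cA_n=u^n(\widetilde H_n\times\gen a)u^{-n},
\]
where $u$ and $a$ have infinite order. Extend $\theta$ by
$\theta(u)=\theta(a)=1$. The $\cA_n$ generate their free product
$\cA\leq\Gamma$. Hence
\begin{equation}\label{eq:centralizer}
 \text{the centralizer of $a_n$ in $\cA$ is $\cA_n$, and $\cA_n$ maps onto
 $H_n$.}
\end{equation}

Running all the algorithms in parallel lists generators of $\cA$. So the
HNN extension $\gen{\Gamma,r\mid[r,\cA]=1}$ is finitely generated and
recursively presented. By Higman's theorem \cite{Hig}, it embeds in a
finitely presented group $\Gamma'$. In this group,
$\Gamma\cap r\Gamma r^{-1}=\cA$. Embed $\Gamma$ diagonally in
$\widetilde\Gamma=\Gamma'\times\Gamma$, and set
$J_0=r\Gamma r^{-1}\times\Gamma$. Then $\widetilde\Gamma$ retracts onto
$\Gamma$, the group $J_0$ is finitely generated, and $J_0\cap\Gamma=\cA$.
Define
\[
 L_0=\pi\rtimes_\theta\Gamma,\qquad
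 L_1=L_0*_\Gamma\widetilde\Gamma,\qquad
 J=\gen{\pi,J_0}\leq L_1.
\]
The group $L_1$ retracts onto $L_0$. Both $\pi\rtimes\cA$ and $J_0$ meet
$\Gamma$ in $\cA$, so normal forms give $J\cap L_0=\pi\rtimes\cA$. Next set
\[
 L=L_1*_J\bigl((J\times J)\rtimes\gen\iota\bigr),
\]
where the involution $\iota$ exchanges the factors and $J$ is identified
with the first. The group $L$ is finitely presented: one adjoins $\iota$ to
$L_1$, with the relations $\iota^2=1$ and $[j,\iota j'\iota]=1$ for
generators $j,j'$ of $J$. Write
\[
 \pi^{(1)}=\pi,\qquad \pi^{(3)}=\iota\pi\iota,\qquad
 U=\pi^{(1)}\times\pi^{(3)}.
\]

Let $z$ have infinite order and $y$ have order two, and put
\[
 V=\pi^{(3)}*\gen z,\qquad R=A\times V\times\gen y,\qquad
 G_0=R*_{U\times\gen y}(L\times\gen y).
\]
To make $\mu$ a normal generator, we attach finitely many further groups.
For $k\geq0$, let
\[
 \mathsf W(k)=\{\xi\in(\Z/k)^3\mid\xi_1+\xi_2+\xi_3=0\}\rtimes\mathfrak S_3.
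\]
This group is normally generated by $(12)$, which commutes with the vector
$(1,1,-2)$. That vector generates a copy of $\Z/k$. Obtain $G$ from $G_0$
by amalgamating:
\begin{itemize}
\item a copy of $\mathfrak S_4$ along $\gen\mu\times\gen y$, with
$\mu=(12)$ and $y=(34)$;
\item for $\ell=z$, and for each $\ell$ in a finite generating set of $L$,
a copy of $\mathsf W(k)$ along $\gen\ell\times\gen y$, where
$\gen\ell\cong\Z/k$, $\ell=(1,1,-2)$ and $y=(12)$.
\end{itemize}
Thus $G$ is a finitely presented tree of groups. It has two main vertices,
$R$ and $L\times\gen y$, and the remaining vertices are leaves attached
along virtually cyclic groups.

The group $G$ is admissible. Indeed, killing $\mu$ kills $y$, then all the
leaves, then $L$ and $z$, and finally $A$. The homomorphism $\sgn$ is
nonzero on $\mu$ and $y$, vanishes on $L$, $V$ and $\pi^{(2)}$, and is the
sign of the permutation on each leaf.

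Let $x_1,\ldots,x_{2g}$ be standard generators of $\pi$, with $x_1,x_2$ on
one handle. Put $m=2g+3$. For each $n$, let $\mathbf w_n\in(G^+)^m$ consist
of the elements
\begin{gather}
 z,\qquad x_j^{(3)}z^{-1}\quad(1\leq j\leq2g),\qquad
 z\,x_1^{(3)}z^{-1}\bigl(x_1^{(3)}x_2^{(3)}\bigr)^{-1},\label{eq:w1}\\
 a_n\,(\mu a_n\mu)\,(\iota a_n\iota)\,z^{-1}.\label{eq:w2}
\end{gather}
The elements \eqref{eq:w1} will force an automorphism to fix $V$. The
element \eqref{eq:w2} selects the subgroup $H_n$.

\begin{lem}\label{lem:lower}
For every $t\in\cA_n$ there is an automorphism of $G$ which restricts to
$\theta(t)$ on $A$ and fixes each entry of $\mathbf w_n$.
\end{lem}

\begin{proof}
On $L\times\gen y$ and its leaves, use conjugation by $t$. On $R$, use
$\theta(t)\times\id\times\id$, and on its leaves use the identity. These
agree on the edge groups, because $t\in J$ commutes with $\iota J\iota$.
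The same construction for $t^{-1}$ gives the inverse. The automorphism
fixes $V$, $\mu$, $a_n$ and $\iota a_n\iota$.
\end{proof}

\subsection{Controlling automorphisms}

\begin{lem}\label{lem:tree}
\begin{enumerate}
\item Suppose that a subgroup of $R$ is not virtually cyclic and is not
conjugate in $R$ into $U\times\gen y$. Then its normalizer in $G$ lies in
$R$.
\item The normalizer of $U$ in $G$ is generated by $\pi\rtimes\cA$,
$\iota$, $\pi^{(2)}$ and $y$.
\end{enumerate}
\end{lem}

\begin{proof}
A subgroup as in (1) fixes the vertex $R$ of the Bass--Serre tree and no
adjacent edge. So this is its only fixed vertex, and its normalizer fixes
that vertex too.

For (2), let $N$ be the subgroup generated by the listed elements. It
normalizes $U$. We claim that any element of $R$ or $L\times\gen y$ which
conjugates $U$ into $U\times\gen y$ belongs to $N$. In $R$, such an element
lies in $\pi^{(1)}\times\pi^{(2)}\times\pi^{(3)}\times\gen y$, since
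$\pi^{(3)}$ is malnormal in $V$. In the tree of the amalgam defining $L$,
the group $U$ fixes only the vertex $(J\times J)\rtimes\gen\iota$. So an
element of $L$ conjugating $U$ into itself has the form
$(j_1,j_2)\iota^\epsilon$, with $j_i\pi j_i^{-1}\subseteq\pi$. In the tree
of $L_1$, the group $\pi$ fixes only the vertex $L_0$. Hence
$j_i\in J\cap L_0=\pi\rtimes\cA$, proving the claim.

Let $e$ be the edge joining the two main vertices in the tree of $G$. The
group $U$ fixes no translate of a leaf edge. By the claim, every edge fixed
by $U$ and adjacent to $e$ lies in $Ne$. The fixed subtree is connected, so
all its edges lie in $Ne$. An element normalizing $U$ preserves this
subtree, and the stabilizer of $e$ lies in $N$. This proves (2).
\end{proof}

Although $G$ need not be residually finite, the group
\[
 \mathcal M=(L_0\times L_0\times L_0)\rtimes\mathfrak S_3
\]
is. Indeed, $\Gamma$ is residually finite, and so is a split extension with
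finitely generated residually finite kernel and residually finite quotient.
Map $L_1$ to the first coordinate by its retraction, map $\pi^{(i)}$ to the
$i$th coordinate, and send $\mu\mapsto(12)$ and $\iota\mapsto(13)$. If
$k\in\mathcal M$ commutes with the image of $A$, then the assignments
$z\mapsto k$ and $y\mapsto y$ complete this to a homomorphism
\[
 \rho_k\colon G_0\to\mathcal M\times\gen y.
\]
It is injective on $A\times\pi^{(3)}\times\gen y$.

\begin{lem}\label{lem:test}
Let $w,w'\in G_0$, and suppose that every finite quotient of $G$ which
kills $w$ kills $w'$. Then $\rho_k(w)=1$ implies $\rho_k(w')=1$.
\end{lem}

\begin{proof}
Otherwise, choose a finite quotient $\overline{\mathcal M}$ of $\mathcal M$
such that $w'$ and $\mu$ survive in $\overline{\mathcal M}\times\gen y$.
Map the leaf attached along $\ell$ onto $\mathsf W(o)$, where $o$ is the
order of $\ell$ in $\overline{\mathcal M}$. Map the leaf $\mathfrak S_4$ to
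itself. This gives a homomorphism from $G$ to a finite tree of finite
groups with central vertex $\overline{\mathcal M}\times\gen y$. The target
is virtually free, hence residually finite. So some finite quotient of $G$
kills $w$ but not $w'$, a contradiction.
\end{proof}

\begin{prop}\label{prop:upper}
Suppose that $\alpha\in\Aut(G)$ satisfies \eqref{eq:peripheral}, and
satisfies \eqref{eq:finite} for the entries of $\mathbf w_n$. Then
$[\phi]\in H_n$.
\end{prop}

\begin{proof}
The hypotheses are unaffected if we compose $\alpha$ with conjugation by
$\mu$ or by an element of $V$.

\smallskip
\emph{Step 1: we may assume that $\alpha$ fixes $V$ pointwise.}
The automorphism $\alpha$ preserves
$P=\gen\mu\times\{x^{(1)}x^{(2)}\mid x\in\pi\}$. By
Lemma~\ref{lem:tree}(1), the centralizer of $P$ in $G$ is
$\mathcal Z\times V$, where $\mathcal Z$ is the product of the center of
$P$ with $\gen y$. The group $V$ is centerless, so $\alpha$ preserves
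$\mathcal Z$ and induces an automorphism of $V$.

By the Kurosh subgroup theorem, after conjugation this automorphism
preserves $\pi^{(3)}$. By normal forms, it then sends $z$ into
$\pi^{(3)}z^{\pm1}\pi^{(3)}$. Conjugating once more, we arrange that
\[
 \alpha(\pi^{(3)})\subseteq\mathcal Z\times\pi^{(3)},\qquad
 \alpha(z)=z^\epsilon\zeta,
\]
with $\epsilon=\pm1$ and $\zeta\in\mathcal Z\times\pi^{(3)}$.

Apply Lemma~\ref{lem:test} to the pairs $w,\alpha(w)$ for the elements
\eqref{eq:w1}. The element $z$, with $k=1$, gives $\zeta=1$. The element
$x_j^{(3)}z^{-1}$, with $k=(1,1,x_j)$, gives
$\alpha(x_j^{(3)})=(x_j^{(3)})^\epsilon$. For the last element, take
$k=(1,1,t)$, where $\theta(t)$ is the Dehn twist with $x_1\mapsto x_1x_2$
and $x_2\mapsto x_2$. Then $\rho_k(w)=1$. If $\epsilon=-1$, the third
coordinate of $\rho_k(\alpha(w))$ is $x_2x_1^{-1}x_2x_1$, which is nonzero
in $H_1(\Sigma)$. Hence $\epsilon=1$.

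\smallskip
\emph{Step 2: we may assume that $\alpha$ restricts to $\phi$ on
$\pi^{(1)}$.}
By Lemma~\ref{lem:tree}(1), the centralizer of $V$ is $A\times\gen y$. So
this group contains $\alpha(\pi^{(1)})$. Conjugation by $\alpha(\iota)$
exchanges the two factors of
\[
 \alpha(U)=\alpha(\pi^{(1)})\times\pi^{(3)}\subset R.
\]
No element of $R$ does so, because $A\times\gen y$ is normal in $R$. By
Lemma~\ref{lem:tree}(1), $\alpha(U)$ is conjugate in $R$ into
$U\times\gen y$. Thus $\alpha(\pi^{(1)})\subseteq\pi^{(i)}\times\gen y$ for
$i=1$ or $2$. Since $\alpha$ preserves $\sgn$, the image lies in
$\pi^{(i)}$. Conjugating by $\mu$ if necessary, we take $i=1$. Now
$x^{(1)}x^{(2)}=x^{(1)}\mu x^{(1)}\mu$ and \eqref{eq:peripheral} give
$\alpha(x^{(1)})=\phi(x)^{(1)}$. In particular, $\alpha(U)=U$.

\smallskip
\emph{Step 3: the mapping class.}
The element $\alpha(a_n)$ centralizes $U$, and $\alpha(\iota)$ exchanges
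its factors. By Lemma~\ref{lem:tree}(2), both lie in $G_0$. Take
$k=(a_n,a_n,a_n)$, which commutes with the image of $A$ because
$\theta(a_n)=1$. Compose $\rho_k$ with the projection to
$\Gamma^3\rtimes\mathfrak S_3$. By Lemma~\ref{lem:tree}(2) again, the images
of $\alpha(a_n)$ and $\alpha(\iota)$ have the forms
\[
 (b_1,1,b_3)\quad\text{and}\quad(c_1,1,c_3)(13),
 \qquad b_i,c_i\in\cA.
\]
The homomorphism $\rho_k$ kills the element \eqref{eq:w2}. By
Lemma~\ref{lem:test}, it kills the image of that element under $\alpha$.
Therefore
\[
 (b_1,1,b_3)\,(1,b_1,b_3)\,(c_1b_3c_1^{-1},1,c_3b_1c_3^{-1})
 =(a_n,a_n,a_n).
\]
The second coordinate gives $b_1=a_n$, and the first then gives $b_3=1$.
The third shows that $c_3$ commutes with $a_n$. By \eqref{eq:centralizer},
$[\theta(c_3)]\in H_n$.

Finally, applying $\alpha$ to $\iota x^{(1)}\iota^{-1}=x^{(3)}$ gives
\[
 \alpha(\iota)\,\phi(x)^{(1)}\,\alpha(\iota)^{-1}=x^{(3)}
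 \qquad(x\in\pi).
\]
Read in $\mathcal M$, this says that $\theta(c_3)\circ\phi$ is an inner
automorphism of $\pi$. Hence $[\phi]=[\theta(c_3)]^{-1}\in H_n$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:a} and~\ref{thm:b}}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
Let $(X_g,F)$ be given by Proposition~\ref{prop:cover}, for the group $G$
above and $m=2g+3$. Choose $n$ with $H_n=\Mod(\Sigma)$. Then
Lemma~\ref{lem:lower} and Proposition~\ref{prop:cover}(3) show that $F$ is
smoothly flexible.

Suppose that $H$ is recursively enumerable, say $H=H_n$. Perform the
surgeries of Section~\ref{sec:breaking} using $\mathbf w_n$. By
Lemma~\ref{lem:isotopy}, the resulting surface $F_K\subset X_g$ is
topologically isotopic to $F$. Lemma~\ref{lem:lower} and
Proposition~\ref{prop:bounds}(1) give $H\subseteq\E^\infty(X_g,F_K)$.
Propositions~\ref{prop:bounds}(2) and~\ref{prop:upper} give the reverse
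inclusion. Varying the primes produces infinitely many pairs, by
Proposition~\ref{prop:bounds}(3). Thus (1) implies (2), and (2) clearly
implies (3).

Assume (3). Let $M$ be the exterior of $F'$, with a smooth triangulation.
An orientation-preserving diffeomorphism of the circle bundle $\partial M$
which fixes the fiber class is isotopic to a bundle map \cite{Wald}, so it
extends over the disk bundle. Hence $[\phi]\in H$ exactly when some
diffeomorphism of $M$ fixes the fiber class in $\pi_1(\partial M)$ and
induces $[\phi]$ on the quotient $\pi$. In dimension four, diffeomorphisms
and PL homeomorphisms realize the same homotopy classes of self-maps of
$(M,\partial M)$ \cite{Ce,HM}. Every PL homeomorphism can be perturbed to a
simplicial isomorphism between two subdivisions with rational vertices.
These isomorphisms can be listed. For each of them, one can compute its
effect on the orientation, on the fiber class, and on $\pi$. So $H$ is
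recursively enumerable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
We apply Theorem~\ref{thm:a}. For (1), take $H=\{1\}$. For (2), take the
kernels of the actions on $H_1(\Sigma;\Z/2^i)$ for $i\geq1$. They have
decidable membership, and powers of a nonseparating Dehn twist show that
they decrease strictly. For (3), choose $f_1,f_2\in\Mod(\Sigma)$ generating
a free group of rank two, and a set $I\subset\mathbb N$ which is
recursively enumerable but not decidable. The subgroup generated by
$\{f_1^if_2f_1^{-i}\mid i\in I\}$ is recursively enumerable, and it
contains $f_1^if_2f_1^{-i}$ exactly when $i\in I$.
\end{proof}

\section{Final comments}\label{sec:final}

Our obstruction detects the Torelli group because $\pi_1(F)$ injects into
the fundamental group of the double branched cover. It gives no information
when the complement is simply connected. In particular, we have not shown
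that each surface satisfying the hypotheses of \cite[Theorem~A]{BS} has a
smoothly rigid exotic copy.

\begin{question}
Can a surface of genus $g\geq2$ with simply connected complement be
smoothly rigid?
\end{question}

The implication from (3) to (1) in Theorem~\ref{thm:a} uses triangulations,
and does not apply to homeomorphisms.

\begin{question}
Is $\E^0(X,F)$ always recursively enumerable? Which pairs of subgroups
occur as $\bigl(\E^\infty(X,F),\E^0(X,F)\bigr)$?
\end{question}

\end{document}
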